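# Deadlock freedom for APCP by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel and Pérez introduced APCP, a priority-based session type system for asynchronous, recursive, cyclically connected processes. Their main theorem says that a closed well-typed process is inactive or can synchronize. As printed, this is false: a priority check on outputs is missing. We give a counterexample, and prove the theorem with the check required only of outputs that are not under an input. The proof is one induction on the typing derivation, followed by the choice of an action of least priority. It never has to type a rearranged or unfolded process.

## 1. Introduction

The main result of [HP21], its Theorem 6, reads:

> If $P\vdash\emptyset;\emptyset$, then $P\equiv\mathbf 0$ or $P\to_\beta Q$ for some $Q$.

**Previous proofs.** The argument in [HP21] has four parts:

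1. the admissibility of lifting priorities (Theorem 1 there);
2. a type-preserving unfolding lemma (Lemma 3);
3. a progress theorem for "live" processes, using commuting conversions (Theorem 4);
4. an analysis of processes that are not live (Lemma 5).

It also relies on typing being closed under structural congruence.

The system was revised in the journal version [HP24] and the thesis [H24]. The proof in [H24, Appendix B.2] still uses an unfolding lemma, a progress theorem for live processes, and a separate least-priority argument on a process whose recursion has been unfolded.

The simplest related proof I know is Kokke and Dardha's for Priority GV [KD21], a language without recursion. It puts a configuration in a well-typed canonical form and picks an action of least priority. The priority method is due to Kobayashi [K06] and was developed by Padovani [P14] and by Dardha and Gay [DG18]. I use the same least-priority choice, together with the familiar prenex form of π-calculus terms.

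**The statement needs a correction.** The printed theorem fails even without recursion (Section 4), so it cannot be proved verbatim. I prove the following, for the unchanged syntax, semantics and typing rules of [HP21]. An *action* is an output or an input, and its *subject* is the name on which it communicates.

> **Theorem.** Suppose that $P\vdash\emptyset;\emptyset$ has a derivation satisfying (O), and that $P$ satisfies (C):
>
> **(O)** In every output that is not under an input, the subject has strictly smaller priority than each name carried.
>
> **(C)** If $P$ contains a recursive call, then $P$ contains an action.
>
> Then $P\equiv\mathbf 0$ or $P\to_\beta Q$ for some $Q$.

Condition (C) is weaker than what [HP21] already assumes in proving its Theorem 6: "contractiveness requires recursive calls to be prefixed by inputs/branches or bound to parallel outputs/selections". Condition (O) is the correction. The authors themselves added a priority check on outputs in [HP24, §3], so I claim no credit for it. Section 4 shows that neither condition can be dropped.

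**What is new.** The contribution is a simpler proof. Its invariant remembers only the outermost connective of each type and ignores the typing beneath inputs. It also allows an *arbitrary* process in the place of a recursive call. Unfolding preserves this invariant for trivial reasons.

As a result, the proof needs no preservation of typing under congruence, substitution or unfolding. It also needs no lifting lemma, no notion of liveness and no commuting conversions. It uses no result from the literature. I am also not aware of an earlier published counterexample to the printed statement.

## 2. The calculus

This section recalls the definitions of [HP21].

### Processes

The *actions with subject $x$* are:

- the *outputs*: send $x[y,z]$, which carries $y,z$, and select $x[z]\triangleleft j$, which carries $z$;
- the *inputs*: receive $x(y,z);P$ and branch $x(z)\triangleright\{i:P_i\}_{i\in I}$.

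The other processes are $\mathbf 0$, $P\mid Q$, restrictions $(\nu xy)P$, forwarders $x\leftrightarrow y$, loops $\mu X(\tilde x);P$ and calls $X\langle\tilde x\rangle$. Restrictions and inputs bind names. A loop binds $X$. The names $\tilde x$ of a loop or call are free.

Structural congruence $\equiv$ is the least congruence containing α-conversion, the commutative monoid laws for $\mid$ and $\mathbf 0$, and

$$
\begin{gathered}
x\leftrightarrow y\equiv y\leftrightarrow x,\qquad
(\nu xy)P\equiv(\nu yx)P,\qquad
(\nu xy)(\nu zw)P\equiv(\nu zw)(\nu xy)P,\\
(\nu xy)\mathbf 0\equiv\mathbf 0,\qquad
(\nu xy)\,x\leftrightarrow y\equiv\mathbf 0,\\
P\mid(\nu xy)Q\equiv(\nu xy)(P\mid Q)\quad\text{if }x,y\notin\mathrm{fn}(P),\\
\mu X(\tilde x);P\equiv P\sigma .
\end{gathered}
$$

In the last axiom, *unfolding*, $\sigma$ replaces each free call $X\langle\tilde y\rangle$ with $|\tilde y|=|\tilde x|$ by $\mu X(\tilde y);P\{\tilde y/\tilde x\}$.

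The relation $\to_\beta$ is the closure under $\equiv$, restriction and parallel composition of

$$
\begin{aligned}
(\nu yz)(x\leftrightarrow y\mid P)&\to_\beta P\{x/z\} &&(x\ne y,z),\\
(\nu xy)(x[a,b]\mid y(v,z);P)&\to_\beta P\{a/v,b/z\},\\
(\nu xy)(x[b]\triangleleft j\mid y(z)\triangleright\{i:P_i\}_{i\in I})&\to_\beta P_j\{b/z\} &&(j\in I).
\end{aligned}
$$

### Types

With priorities $o\in\mathbb N\cup\{\omega\}$, the types are

$$
A,B::=A\otimes^oB\ \big|\ A\mathbin{⅋}^oB\ \big|\ {\oplus}^o\{i:A_i\}_{i\in I}\ \big|\ \&^o\{i:A_i\}_{i\in I}\ \big|\ \bullet\ \big|\ \mu X.A\ \big|\ X .
$$

The dual $\overline A$ exchanges $\otimes$ with ⅋ and $\oplus$ with $\&$ throughout, keeping priorities and labels. The priority $\mathrm{pr}(A)$ is that of the outermost connective, with $\mathrm{pr}(\mu X.A)=\mathrm{pr}(A)$ and $\mathrm{pr}(\bullet)=\mathrm{pr}(X)=\omega$.

A type $\mu X.A$ is identified with its unfoldings $A\{{\uparrow^t}\mu X.A/X\}$. Here $\uparrow^t$ adds $t\in\mathbb N$ to all priorities, and $\omega+t=\omega$.

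### Typing

In $P\vdash\Omega;\Gamma$, the context $\Gamma$ assigns types to distinct names, and $\Omega$ assigns arities to recursion variables. The priority of a name is that of its type, and $\mathrm{pr}(\Gamma)$ is the least priority in $\Gamma$. We omit $\Omega$ where it is merely passed along.

$$
\frac{}{\mathbf 0\vdash\emptyset}\ \text{Empty}\qquad
\frac{P\vdash\Gamma}{P\vdash\Gamma,x{:}\bullet}\ \bullet\qquad
\frac{}{x\leftrightarrow y\vdash x{:}\overline A,y{:}A}\ \text{Id}
$$

$$
\frac{P\vdash\Gamma\quad Q\vdash\Delta}{P\mid Q\vdash\Gamma,\Delta}\ \text{Mix}\qquad
\frac{P\vdash\Gamma,x{:}A,y{:}\overline A}{(\nu xy)P\vdash\Gamma}\ \text{Cycle}
$$

$$
\frac{}{x[y,z]\vdash x{:}A\otimes^oB,\ y{:}\overline A,\ z{:}\overline B}\qquad
\frac{P\vdash\Gamma,y{:}A,z{:}B\quad o<\mathrm{pr}(\Gamma)}{x(y,z);P\vdash\Gamma,\ x{:}A\mathbin{⅋}^oB}
$$

$$
\frac{j\in I}{x[z]\triangleleft j\vdash x{:}{\oplus}^o\{i:A_i\}_{i\in I},\ z{:}\overline{A_j}}\qquad
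\frac{\forall i\in I.\ P_i\vdash\Gamma,z{:}A_i\quad o<\mathrm{pr}(\Gamma)}{x(z)\triangleright\{i:P_i\}_{i\in I}\vdash\Gamma,\ x{:}\&^o\{i:A_i\}_{i\in I}}
$$

$$
\frac{P\vdash\Omega,X{:}n;(x_i{:}A_i)_{i\le n}\quad\forall i.\ A_i\ne X}{\mu X(x_1,\dots,x_n);P\vdash\Omega;(x_i{:}\mu X.A_i)_{i\le n}}\ \text{Rec}\qquad
\frac{}{X\langle x_1,\dots,x_n\rangle\vdash\Omega,X{:}n;(x_i{:}X)_{i\le n}}\ \text{Var}
$$

Every rule maintains $\mathrm{fn}(P)\subseteq\mathrm{dom}\,\Gamma$.

In terms of these rules, (O) concerns the output axioms with no input rule between them and the root. It requires $o<\mathrm{pr}(A),\mathrm{pr}(B)$ for a send and $o<\mathrm{pr}(A_j)$ for a select.

*Remark.* The source sometimes uses $\equiv$ as an extra typing rule. The Theorem covers that reading too. Deleting those steps leaves a derivation, with the same contexts, of a congruent process. The conclusion of the Theorem is invariant under $\equiv$. So is (C), because each axiom of $\equiv$ preserves, in both directions, the presence of a call and the presence of an action.

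## 3. The proof

### Heads

The *head* of a type is obtained by skipping its leading $\mu$'s and keeping only the outermost connective, with its priority and, for $\oplus$ and $\&$, its label set. If we reach $\bullet$ or a variable instead, the head is $\bullet$.

The head determines the priority, and dual types have dual heads. The types $A$, $\mu X.A$ and all unfoldings of $\mu X.A$ have the same head.

**In this section we replace every type in a context by its head.** Then Rec leaves the context unchanged, and Var gives all its names the head $\bullet$.

An action *fits* a head in the following four cases:

- a send fits $\otimes$;
- a receive fits ⅋;
- a select of $j$ fits $\oplus$ with a label set containing $j$;
- a branch over $I$ fits $\&$ with label set $I$.

### Networks

A *thread* is a pair $(T,\Delta)$ of a process and a context, with $\mathrm{fn}(T)\subseteq\mathrm{dom}\,\Delta$, labelled with one of three sorts.

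- **Action.** $T$ is an action that fits the head of its subject. The subject has strictly smaller priority than every other name in $\Delta$.
- **Link.** $T=x\leftrightarrow y$, where $x\neq y$ and $\mathrm{dom}\,\Delta=\{x,y\}$.
- **Idle.** Every head in $\Delta$ is $\bullet$. Nothing more is required of $T$.

The thread *owns* the names in $\Delta$. We do not require $T$ to be typable.

A *network for $\Gamma$* is a process

$$N=(\nu x_1y_1)\cdots(\nu x_my_m)(T_1\mid\cdots\mid T_n),$$

together with threads $(T_k,\Delta_k)$ such that, for some heads $h_i$,

$$\Delta_1,\dots,\Delta_n\;=\;\Gamma,\ x_1{:}h_1,\ y_1{:}\overline{h_1},\ \dots,\ x_m{:}h_m,\ y_m{:}\overline{h_m}.$$

Names in a context are distinct. So each of these names is owned by exactly one thread and is free in no other, and $\mathrm{fn}(N)\subseteq\mathrm{dom}\,\Gamma$. We call $x_i$ and $y_i$ *partners*.

**Lemma.** If $P\vdash\Omega;\Gamma$ has a derivation satisfying (O), then $P\equiv N$ for a network $N$ for $\Gamma$ such that:

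- (a) if $P$ contains an action, then $N$ has an action thread;
- (b) if $P$ contains no call, then every idle thread of $N$ is $\mathbf 0$.

*Proof.* We use induction on the derivation, renaming restricted names apart where needed.

*Axioms and input rules.* Take $N=P$, with the single thread $(P,\Gamma)$. It is idle for Empty and Var, a link for Id, and an action thread for the four action rules. The required inequality is the rule's side condition for an input, and (O) for an output. Both (a) and (b) hold. The induction does not enter the premises of an input rule.

In the remaining cases the subderivations satisfy (O), so the premises have networks.

*Rule $\bullet$.* Add the idle thread $(\mathbf 0,\ x{:}\bullet)$.

*Mix.* Put the two networks in parallel and move their restrictions to the front.

*Cycle.* Put $(\nu xy)$ in front of the network.

*Rec.* Here $P=\mu X(\tilde x);Q$ and $\mathrm{dom}\,\Gamma=\tilde x$. By induction, $Q\equiv M$ for a network $M$ for the same $\Gamma$. By congruence and then one unfolding,

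$$P\;\equiv\;\mu X(\tilde x);M\;\equiv\;M\sigma,$$

where $\sigma$ replaces calls $X\langle\tilde y\rangle$ by $\mu X(\tilde y);M\{\tilde y/\tilde x\}$.

Since $\mathrm{fn}(M)\subseteq\tilde x$, each replacement has the same free names as the call it replaces. Moreover, $\sigma$ commutes with restriction and parallel composition. It fixes $\mathbf 0$, forwarders and outputs, and changes an input only beneath its prefix. Hence each thread $(T,\Delta)$ of $M$ gives a thread $(T\sigma,\Delta)$ of the same sort, and $N=M\sigma$ is a network for $\Gamma$.

In these four cases all threads keep their sorts, idle threads equal to $\mathbf 0$ remain $\mathbf 0$, and the only new thread is $\mathbf 0$. So (a) and (b) are inherited. ∎

### Proof of the Theorem

By the Lemma, $P\equiv N$ for a network $N$ for $\emptyset$. Every name owned by a thread therefore has a partner.

Suppose some link $x\leftrightarrow y$ joins names that are not partners, and let $z$ be the partner of $y$. Then $x\ne y,z$, and

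$$N\equiv(\nu\cdots)(\nu yz)(x\leftrightarrow y\mid R)$$

has a β-step. So assume that every link joins two partners.

**Case 1: $N$ has an action thread.** Choose one, $T$, whose subject $x$ has least priority. Let $y$ be the partner of $x$, and let $T'$ be the thread that owns $y$. The head of $y$ is dual to that of $x$, so it is not $\bullet$ and it has the same priority.

Thus $T'$ is not idle. Nor is it a link, since a link owning $y$ would also own $x$. So $T'$ is an action thread. Its subject is $y$, for otherwise its subject would have priority strictly below that of $y$, contradicting the choice of $x$.

So $T$ and $T'$ are distinct threads, with subjects $x$ and $y$, that fit dual heads. They are a send and a receive, or a select and a branch that offers the selected label. No other thread has $x$ or $y$ free. Therefore

$$N\equiv(\nu\cdots)\big((\nu xy)(T\mid T')\mid R\big)$$

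has a β-step.

**Case 2: $N$ has no action thread.** By (a), $P$ contains no action. By (C), it contains no call. By (b), every thread is $\mathbf 0$ or a link between partners. Narrow each link's restriction to that link, and apply $(\nu xy)\,x\leftrightarrow y\equiv\mathbf 0$ and $(\nu xy)\mathbf 0\equiv\mathbf 0$. This gives $N\equiv\mathbf 0$. ∎

## 4. The hypotheses cannot be dropped

This section is not needed for the proof. Consider

$$
\begin{aligned}
D&=(\nu xy)(\nu uv)\big(u[y]\triangleleft\ell\ \mid\ x(a,b);\,v(w)\triangleright\{\ell:w[a,b]\}\big),\\
E&=(\nu xy)\ x[y]\triangleleft\ell,\\
F&=\mu X();\,(X\langle\rangle\mid X\langle\rangle).
\end{aligned}
$$

**Proposition.** Each of $D,E,F$ is typable under $\emptyset;\emptyset$ by the rules of [HP21]. None is congruent to $\mathbf 0$, and none has a β-step.

*Proof.* For $D$, put $A=\bullet\otimes^0\bullet$. We derive in turn

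$$
\begin{aligned}
w[a,b]&\ \vdash\ w{:}A,\ a{:}\bullet,\ b{:}\bullet,\\
v(w)\triangleright\{\ell:w[a,b]\}&\ \vdash\ v{:}\&^1\{\ell:A\},\ a{:}\bullet,\ b{:}\bullet&&(1<\omega),\\
x(a,b);v(w)\triangleright\{\ell:w[a,b]\}&\ \vdash\ v{:}\&^1\{\ell:A\},\ x{:}\overline A&&(0<1).
\end{aligned}
$$

Also $u[y]\triangleleft\ell\vdash u{:}{\oplus}^1\{\ell:\overline A\},\ y{:}A$. Mix and two uses of Cycle finish the derivation.

For $E$, put $S=\mu X.{\oplus}^\omega\{\ell:X\}$. Every lift of $S$ is $S$, so $S={\oplus}^\omega\{\ell:S\}$. Thus $x[y]\triangleleft\ell\vdash x{:}S,\ y{:}\overline S$, and Cycle applies.

For $F$, use Var, Mix and Rec with $n=0$.

To show that the three are stuck, we use two invariants. Call a process *plain* if none of its calls has arguments and, in each forwarder, both names are bound by the same restriction. Let $K(P)$ be the set of kinds (send, select, receive, branch) of those actions of $P$ that are not under an input.

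Each axiom of $\equiv$, applied to a plain process in either direction and in any context, preserves plainness and $K$. This is immediate except for unfolding. There the two sides contain calls of the same arities. When all these arities are $0$, unfolding only replaces calls by verbatim copies of the loop. A copy repeats the forwarders and actions of the body, and a copied action is outside all inputs only if the original is.

A β-step requires a congruent process with a redex outside all inputs. A plain process has no forwarder redex. The other two redexes require $K\supseteq\{\text{send},\text{receive}\}$ or $K\supseteq\{\text{select},\text{branch}\}$. But $D,E,F$ are plain, and

$$K(D)=\{\text{select},\text{receive}\},\qquad K(E)=\{\text{select}\},\qquad K(F)=\emptyset .$$

So none has a β-step. Finally, $D,E\not\equiv\mathbf 0$ because $K(\mathbf 0)=\emptyset$, and $F\not\equiv\mathbf 0$ because $F$ contains a call. ∎

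The three examples show different things.

- **$D$ refutes the printed theorem** with no recursion and with finite priority annotations. The input on $x$ waits for an output on $y$. But $y$ is inside a message that can be received only after that input. Case (1) in the proof of [HP21, Lemma 5] misses this: it takes an unprefixed name to be active, although the name may be carried by an output.
- **$E$ shows that (O) must be strict**, since it satisfies (C), and (O) with $\le$ in place of $<$. It contains no input, so no strengthening of the input rules alone can repair the theorem.
- **$F$ shows that (C) is needed.** It satisfies (O) and avoids the syntactically forbidden form $\mu X_1(\tilde x);\dots;\mu X_n(\tilde x);X_1\langle\tilde x\rangle$. That prohibition alone is therefore weaker than the contractiveness used in the source's proof.

## 5. Comparison and scope

The earlier proofs rearrange the process and then inspect a typing derivation of the result. With recursion, this means rebuilding derivations after unfolding, with lifted priorities. Here the original derivation is read once, and each loop met by the induction is unfolded once. The copies of a loop lie beneath inputs or in idle threads, where they are never inspected.

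This also handles loops that cannot be unfolded away, such as the stream

$$\mu X(x);(\nu ab)\big(x[b]\triangleleft\ell\mid X\langle a\rangle\big).$$

Every finite unfolding of this process still has a loop outside all inputs. Its network simply has one action thread and one idle thread.

Like Theorem 6 of [HP21], the Theorem concerns the next step of a typed process. Type preservation is a separate statement, which is neither used nor claimed here. The revised recursion rules of [HP24] define a different system, which I do not treat.
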